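\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Cobham's theorem for the Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Automatic sequences; Gaussian numeration; Cobham's theorem}
\subjclass[2020]{11B85, 11A63, 68Q45}

\begin{document}

\begin{abstract}
Bustos-Gajardo, Fokkink and Yassawi settled a conjecture of Hansel and Safer by proving Cobham's theorem for $\Z[\ii]$: if two Gaussian bases are multiplicatively independent and are not both roots of integers, then the configurations automatic in both are exactly the eventually periodic ones. We give a short, self-contained proof of the full theorem, based on division with remainder and the pigeonhole principle. It starts from Krebs's local periods. Two independent ones are found by viewing a point at several scales, and a common period is arranged in advance, so that local periods never have to be glued together.
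\end{abstract}

\maketitle

\section{Introduction}

A sequence is \emph{$k$-automatic} when a finite automaton can compute its $n$-th term from the digits of $n$ in base $k$. Cobham \cite{Cobham} discovered that only the eventually periodic sequences are automatic in two multiplicatively independent bases. Eilenberg \cite{Eilenberg} asked for a more accessible proof, and a particularly short one was found by Krebs \cite{Krebs}.

Gaussian integers also have digit expansions, for instance in the bases $-m+\ii$ with $m\ge1$ \cite{KS}, and so there are automatic \emph{configurations}, that is, automatic maps from $\Z[\ii]$ to a finite set \cite{ACGPSS}. A configuration $a$ is \emph{eventually periodic} if there are $\Z$-linearly independent $p_1,p_2\in\Z[\ii]$ with
\[
a(z)=a(z+p_1)=a(z+p_2)\quad\text{for all but finitely many } z\in\Z[\ii].
\]
Hansel and Safer \cite{HS} conjectured that automaticity in two distinct bases of the form $-m+\ii$ forces eventual periodicity. Bustos-Gajardo, Fokkink and Yassawi \cite[Theorem~1]{BFY} confirmed this by proving the following more general result. In it, a \emph{root of an integer} is a number with a positive power in $\Z$.

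\begin{theorem}\label{thm:main}
Suppose that $\alpha,\beta\in\Z[\ii]$ have modulus greater than $1$, are multiplicatively independent, and are not both roots of integers. Then the configurations that are both $\alpha$-automatic and $\beta$-automatic are exactly the eventually periodic ones.
\end{theorem}

The proof in \cite{BFY} follows Krebs. It enlarges the digit sets by means of a transducer, and combines the pumping lemma with van der Waerden's theorem to find two independent periods on each of a family of discs. These periods vary with the disc, and a planar Fine--Wilf argument, involving two notions of periodicity, carries them from one disc to the next.

Other proofs have since appeared as cases of more general results. Burnett \cite{Burnett} extends Krebs's method to commuting matrices, and recovers Theorem~\ref{thm:main} when $|\alpha|$ and $|\beta|$ are multiplicatively independent; this leaves out pairs such as $2\pm\ii$. Chiera and Safer obtain the whole theorem twice. In \cite{CS1} they treat number fields, using the recognisability of substitutions and a theorem on unit equations. In \cite{CS2} they treat expanding similarities: they pass from Krebs's local periods to Presburger definability by a double induction, and then classify the automatic semilinear sets.

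Our aim is a direct proof of Theorem~\ref{thm:main}, for arbitrary digit sets, that needs none of this machinery. We keep Krebs's way of making a local period out of a small difference $\eta=\alpha^m-\beta^n$. As in \cite{CS2}, we express it through equivalence relations on the lattice, which makes it unnecessary to change the digits. Two observations, which as far as we know are new here, replace the rest.

\begin{enumerate}
\item \emph{The second period comes from a second scale.} At each scale $\beta^{n+j}$, a point has one of finitely many types, so two of the first few scales show the same type. One pair of numbers of that type then yields two periods near the point, of the form $\eta\beta^jh$ and $\eta\beta^kh$ with $j<k$. They are independent because $\beta^{k-j}$ is not real.
\item \emph{A common period can be arranged before $\eta$ is chosen.} Only finitely many lattices $\Z\beta^jh+\Z\beta^kh$ occur, and they do not depend on $\eta$. We first take an integer $N\ge1$ such that they all contain $N$ and $\ii N$, and afterwards make $\eta/\beta^n$ small. The same two periods $\eta N$ and $\ii\eta N$ then work at all but finitely many points.
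\end{enumerate}

Section~\ref{sec:prelim} contains the definitions and two standard finiteness arguments. Section~\ref{sec:generating} gives Krebs's construction in the form we need. Section~\ref{sec:periodic} describes eventually periodic configurations, and is needed only for the easy implication. The theorem is proved in Section~\ref{sec:main}. Every lemma is proved in full, and references are given only for attribution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian numerations}
We write $B(z,\rho)=\{u\in\Z[\ii]:|u-z|\le\rho\}$. For $z,b\in\Z[\ii]$ with $b\ne0$, rounding $z/b$ to a nearest Gaussian integer $q$ gives $z\in B(bq,|b|)$.

A \emph{base} is a Gaussian integer $\gamma$ with $|\gamma|>1$. Let $D\subset\Z[\ii]$ be finite. A word $w=w_{n-1}\dots w_0\in D^*$ is an \emph{expansion} of the number $[w]_\gamma=\sum_{j<n}w_j\gamma^j$, and $D$ is a \emph{digit set} for $\gamma$ if every Gaussian integer has at least one expansion. Uniqueness is not required. Every base has a digit set, for example $B(0,2|\gamma|)$: if $z\ne0$, rounding both coordinates of $z/\gamma$ towards zero gives $z=\gamma q+d$ with $|d|\le2|\gamma|$ and $|q|<|z|$.

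For a digit set $D$, summing a geometric series gives
\begin{equation}\label{eq:M}
|[v]_\gamma|\le M|\gamma|^n\quad\text{for all }v\in D^n,\qquad\text{where } M=\frac{\max_{d\in D}|d|}{|\gamma|-1}.
\end{equation}

\subsection{Dirichlet approximation}
Two bases $\alpha,\beta$ are \emph{multiplicatively independent} if $\alpha^m\ne\beta^n$ for all $m,n\ge1$. The next lemma is known \cite{BFK,BFY}, and the pigeonhole proof is that of \cite{Krebs}. It allows $|\alpha|=|\beta|$.

\begin{lemma}\label{lem:close}
If $\alpha,\beta$ are multiplicatively independent bases and $\varepsilon>0$, then there are integers $m,n\ge0$ with $0<|\alpha^m-\beta^n|\le\varepsilon|\beta|^n$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $n_k$ be the integer for which $u_k=\alpha^k\beta^{-n_k}$ satisfies $1\le|u_k|<|\beta|$. The sequence $(n_k)$ is nondecreasing. As $(u_k)$ is bounded, $|u_\ell-u_k|\le\varepsilon$ for some $k<\ell$. Dividing by $|u_k|\ge1$ gives $|\alpha^m\beta^{-n}-1|\le\varepsilon$, with $m=\ell-k\ge1$ and $n=n_\ell-n_k\ge0$. Finally $\alpha^m\ne\beta^n$, by independence if $n\ge1$, and because $|\alpha|>1$ if $n=0$.
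\end{proof}

\subsection{Automata and automatic configurations}
An \emph{automaton} over $D$ consists of a finite set of states $S$, an initial state $s_0$, a transition map $\delta\colon S\times D\to S$ and an output map $\tau$ on $S$. We write $\delta(s,w)$ for the state reached from $s$ by reading the word $w$ from left to right.

\begin{definition}\label{def:automatic}
Let $D$ be a digit set for the base $\gamma$. A configuration $a$ is \emph{$(\gamma,D)$-automatic} if some automaton satisfies $a([w]_\gamma)=\tau(\delta(s_0,w))$ for all $w\in D^*$. It is \emph{$\gamma$-automatic} if this holds for some digit set $D$.
\end{definition}

Given a configuration $a$, a base $\gamma$ and a real number $C>0$, define an equivalence relation on $\Z[\ii]$ by
\[
x\sim_{\gamma,C}y\iff a(\gamma^nx+r)=a(\gamma^ny+r)\ \text{ for all }n\ge0\text{ and all }r\in B(0,C|\gamma|^n).
\]
Thus $a$ looks the same around $\gamma^nx$ and $\gamma^ny$, at every scale. The only consequence of automaticity that we use is the following form of Eilenberg's kernel criterion \cite{Eilenberg}; compare \cite[Lemma~1]{CS2}.

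\begin{lemma}\label{lem:finite}
If $a$ is $\gamma$-automatic, then $\sim_{\gamma,C}$ has finitely many classes for every $C>0$.
\end{lemma}

\begin{proof}
Take a digit set $D$ and an automaton as in Definition~\ref{def:automatic}. For each $x\in\Z[\ii]$, choose an expansion $w_x$ and put $s(x)=\delta(s_0,w_x)$.

Let $n\ge0$ and $r\in B(0,C|\gamma|^n)$. Each residue class modulo $\gamma$ contains a digit, namely the last digit of an expansion of any nonzero member. Hence $n$ successive divisions by $\gamma$ give $r=\gamma^nc+[v]_\gamma$ with $v\in D^n$ and $c\in\Z[\ii]$, and $|c|\le C+M$ by \eqref{eq:M}. For every $x$, the word $w_{x+c}v$ is an expansion of $\gamma^nx+r$, so
\[
a(\gamma^nx+r)=\tau(\delta(s(x+c),v)).
\]
Since $c$ and $v$ do not depend on $x$, the class of $x$ is determined by the tuple $(s(x+c))_{c\in B(0,C+M)}$. There are finitely many such tuples.
\end{proof}

\section{Generating local periods}\label{sec:generating}

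The lemma below is Krebs's argument \cite{Krebs}, which is also used in \cite{BFY,CS2}. One moves a point three times, in the bases $\beta$, $\alpha$ and $\beta$, and it lands close to where it started. Our only change is the factor $\beta^j$, which lets a single approximation $\alpha^m\approx\beta^n$ serve at several scales.

\begin{lemma}\label{lem:local}
Let $a$ be a configuration, let $\alpha,\beta$ be bases, let $j,m,n\ge0$ be integers and let $C\ge6|\beta|^j$. Suppose that $q,x,y\in\Z[\ii]$ satisfy
\[
q\sim_{\beta,3}x\sim_{\beta,3}y\qquad\text{and}\qquad\beta^jx\sim_{\alpha,C}\beta^jy,
\]
and that $\eta=\alpha^m-\beta^n$ satisfies $R|\eta|\le|\beta|^n$ for some $R\ge\max(2,|x|+|y|)$. Then
\[
a(u)=a\bigl(u+\eta\beta^j(y-x)\bigr)\quad\text{for all }u\in B(\beta^{n+j}q,\,2|\beta|^{n+j}).
\]
\end{lemma}

\begin{proof}
Write $u=\beta^{n+j}q+r$, and put $r'=r-\eta\beta^jx$ and $r''=r+\eta\beta^j(y-x)$. Both $r'$ and $r''$ are within $R|\eta||\beta|^j\le|\beta|^{n+j}$ of $r$. Also $|\alpha|^m\ge\frac12|\beta|^n$, because $R\ge2$. Hence
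\[
|r|,\ |r'|,\ |r''|\le3|\beta|^{n+j}\le C|\alpha|^m.
\]
These bounds allow us to apply the three equivalences in turn:
\begin{align*}
a(\beta^{n+j}q+r)&=a(\beta^{n+j}x+r)&&\text{as }q\sim_{\beta,3}x,\\
&=a(\alpha^m\beta^jx+r')&&\text{as }\alpha^m=\beta^n+\eta,\\
&=a(\alpha^m\beta^jy+r')&&\text{as }\beta^jx\sim_{\alpha,C}\beta^jy,\\
&=a(\beta^{n+j}y+r'')&&\text{as }\alpha^m=\beta^n+\eta,\\
&=a(\beta^{n+j}q+r'')&&\text{as }y\sim_{\beta,3}q.
\end{align*}
The last argument is $u+\eta\beta^j(y-x)$.
\end{proof}

\section{\texorpdfstring{Periodic configurations on $\Z[\ii]$}{Periodic configurations on Z[i]}}\label{sec:periodic}

Eventual periodicity is sometimes defined as agreement with a periodic configuration outside a finite set. That condition clearly implies ours. The following standard lemma, also found in \cite{CS1}, gives the converse, so Theorem~\ref{thm:main} holds under either definition.

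\begin{lemma}\label{lem:cosets}
If $a$ is eventually periodic, then there are an integer $P\ge1$ and a radius $\rho$ such that $a(x)=a(y)$ whenever $|x|,|y|>\rho$ and $x-y\in P\Z[\ii]$.
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be as in the definition, and let $P$ be the index of $\Lambda=\Z p_1+\Z p_2$ in $\Z[\ii]$, so that $P\Z[\ii]\subseteq\Lambda$. Fix a coset $c+\Lambda$. Outside a large square in $\Z^2$, the map $(k,\ell)\mapsto a(c+kp_1+\ell p_2)$ takes equal values at adjacent points. The complement of a square is connected in the grid $\Z^2$, so the map is constant there. Thus $a$ is constant on each of the $P$ cosets of $\Lambda$ once finitely many points are removed. Choose $\rho$ so that $B(0,\rho)$ contains these points.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We begin with the easy implication.

\begin{lemma}\label{lem:easy}
An eventually periodic configuration $a$ is $(\gamma,D)$-automatic for every base $\gamma$ and every digit set $D$ for $\gamma$.
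\end{lemma}

\begin{proof}
Take $P$ and $\rho$ from Lemma~\ref{lem:cosets}, increasing $\rho$ so that $\rho\ge M$, with $M$ as in \eqref{eq:M}. Write $x\equiv y$ if $x=y$, or if $|x|,|y|>\rho$ and $x-y\in P\Z[\ii]$. This equivalence relation has finitely many classes, and $a$ is constant on each. If $|x|>\rho$ and $d\in D$, then
\[
|\gamma x+d|\ge|\gamma||x|-(|\gamma|-1)M\ge|x|>\rho.
\]
Hence $x\equiv y$ implies $\gamma x+d\equiv\gamma y+d$. Take the classes as states, start at the class of $0$, let the digit $d$ act by $x\mapsto\gamma x+d$, and output the value of $a$. A word $w$ leads to the class of $[w]_\gamma$, so this automaton computes $a$.
\end{proof}

We recall the statement to be proved.

\begin{maintheorem}
Suppose that $\alpha,\beta\in\Z[\ii]$ have modulus greater than $1$, are multiplicatively independent, and are not both roots of integers. Then the configurations that are both $\alpha$-automatic and $\beta$-automatic are exactly the eventually periodic ones.
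\end{maintheorem}

\begin{remark}
The hypothesis on roots of integers enters once, in Step~2 below. It cannot be omitted, since the characteristic function of $\N$ is automatic in any base that is a root of an integer; see \cite{BFK} and \cite[Section~5]{BFY}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:easy}, it remains to show that an $\alpha$- and $\beta$-automatic configuration $a$ is eventually periodic. By symmetry, assume that $\beta$ is not a root of an integer.

\medskip
\emph{Step 1: one pair of each type.}
Call the classes of $\sim_{\beta,3}$ \emph{types}. By Lemma~\ref{lem:finite} there are finitely many, say $J$. Put $C=6|\beta|^J$. By the same lemma, the list of $\sim_{\alpha,C}$-classes of $x,\beta x,\dots,\beta^Jx$ takes finitely many values as $x$ varies. Each infinite type $T$ therefore contains two distinct points $x_T,y_T$ with
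\[
\beta^jx_T\sim_{\alpha,C}\beta^jy_T\qquad\text{for all }0\le j\le J.
\]
Put $h_T=y_T-x_T\ne0$.

\medskip
\emph{Step 2: the choice of the periods.}
For each infinite type $T$ and each pair $0\le j<k\le J$, let
\[
\Lambda_{T,j,k}=\Z\beta^jh_T+\Z\beta^kh_T.
\]
The Gaussian integer $\beta^{k-j}$ is not in $\Z$, so it is not real, and $\Lambda_{T,j,k}$ has finite index in $\Z[\ii]$. Let $N$ be the product of these finitely many indices. Every $\Lambda_{T,j,k}$ contains $N$ and $\ii N$. In each $\Lambda_{T,j,k}$, fix a walk from $0$ to $N$ and a walk from $0$ to $\ii N$, with steps $\pm\beta^jh_T$ and $\pm\beta^kh_T$.

Take $R\ge2$ so large that all these walks stay in $B(0,R)$, and that $|x_T|+|y_T|\le R$ for every infinite type $T$. Only now do we apply Lemma~\ref{lem:close}, to get $m,n\ge0$ such that
\[
\eta=\alpha^m-\beta^n\quad\text{satisfies}\quad 0<R|\eta|\le|\beta|^n.
\]
We shall show that $a(z)=a(z+\eta N)=a(z+\ii\eta N)$ for all but finitely many $z$. As $\eta N\ne0$, this will prove the theorem.

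\medskip
\emph{Step 3: two scales with the same type.}
Given $z\in\Z[\ii]$, choose $q_0,\dots,q_J\in\Z[\ii]$ with
\begin{equation}\label{eq:scales}
z\in B(\beta^{n+j}q_j,\,|\beta|^{n+j})\qquad(0\le j\le J).
\end{equation}
The union of the finite types is a finite set. So by \eqref{eq:scales}, after excluding finitely many $z$, we may assume that every $q_j$ lies in an infinite type. There are $J+1$ indices and $J$ types, so $q_j$ and $q_k$ lie in the same type $T$ for some $j<k$.

Apply Lemma~\ref{lem:local} twice to the pair $x_T,y_T$, first with $j$ and $q_j$, and then with $k$ and $q_k$. By \eqref{eq:scales}, each of the two resulting discs contains $B(z,|\beta|^n)$. Therefore
\begin{equation}\label{eq:two}
a(u)=a(u+\eta\beta^jh_T)=a(u+\eta\beta^kh_T)\qquad\text{for all }u\in B(z,|\beta|^n).
\end{equation}
The map $t\mapsto z+\eta t$ turns the two walks fixed in $\Lambda_{T,j,k}$ into walks from $z$ to $z+\eta N$ and from $z$ to $z+\ii\eta N$, with steps $\pm\eta\beta^jh_T$ and $\pm\eta\beta^kh_T$. They stay in $B(z,|\beta|^n)$, because $R|\eta|\le|\beta|^n$. Applying \eqref{eq:two} at the start of each step with a plus sign, and at the end of each step with a minus sign, we see that $a$ is constant along both walks. Hence $a(z)=a(z+\eta N)=a(z+\ii\eta N)$.
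\end{proof}

We close by indicating why the two main tools of \cite{BFY} are no longer needed. The repeated type in Step~3 is the same kind of repetition that underlies the pumping lemma. In \cite{BFY} the resulting loop is iterated, and van der Waerden's theorem selects three non-collinear points that share a state in both automata. Above, one pair of points is used at two scales, and no such triple is required. The Fine--Wilf argument serves in \cite{BFY}, as in \cite{Krebs}, to reconcile the periods of neighbouring regions. Above, every local lattice of periods is $\eta$ times a lattice from a finite list fixed beforehand, and intersecting the lattices in that list reconciles them all at once.

\begin{thebibliography}{99}

\bibitem{ACGPSS}
J.-P. Allouche, E. Cateland, W. J. Gilbert, H.-O. Peitgen, J. O. Shallit and G. Skordev,
\emph{Automatic maps in exotic numeration systems},
Theory Comput. Syst. \textbf{30} (1997), 285--331.

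\bibitem{BFK}
W. Bosma, R. Fokkink and T. Krebs,
\emph{On automatic subsets of the Gaussian integers},
Indag. Math. (N.S.) \textbf{28} (2017), 32--37.

\bibitem{Burnett}
L. Burnett,
\emph{Generalizing Cobham's theorem to $F$-automata},
arXiv:2611.36743, 2026.

\bibitem{BFY}
\'A. Bustos-Gajardo, R. Fokkink and R. Yassawi,
\emph{Cobham's theorem for the Gaussian integers},
arXiv:2510.01440, 2025.

\bibitem{CS1}
F. L. Chiera and T. Safer,
\emph{A Cobham theorem for expansive bases in orders of number fields},
arXiv:2611.27882, 2026.

\bibitem{CS2}
F. L. Chiera and T. Safer,
\emph{Cobham's theorem for expanding similarities},
arXiv:2612.36991, 2026.

\bibitem{Cobham}
A. Cobham,
\emph{On the base-dependence of sets of numbers recognizable by finite automata},
Math. Systems Theory \textbf{3} (1969), 186--192.

\bibitem{Eilenberg}
S. Eilenberg,
\emph{Automata, languages, and machines, Vol.~A},
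Academic Press, New York, 1974.

\bibitem{HS}
G. Hansel and T. Safer,
\emph{Vers un th\'eor\`eme de Cobham pour les entiers de Gauss},
Bull. Belg. Math. Soc. Simon Stevin \textbf{10} (2003), 723--735.

\bibitem{KS}
I. K\'atai and J. Szab\'o,
\emph{Canonical number systems for complex integers},
Acta Sci. Math. (Szeged) \textbf{37} (1975), 255--260.

\bibitem{Krebs}
T. J. P. Krebs,
\emph{A more reasonable proof of Cobham's theorem},
Internat. J. Found. Comput. Sci. \textbf{32} (2021), 203--207.

\end{thebibliography}

\end{document}
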